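\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The Redundancy of Covering Point Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite set of points in $[0,T]$ is compressed into one of $M$ messages. From the message, a reconstructor must produce a set that contains every point and has expected measure at most $DT$. For a Poisson process of intensity $\lambda$, the least possible $\ln M$ is known to be $\lambda T\ln(1/D)+o(T)$. We show that the $o(T)$ term is $\frac12\ln T+O(1)$, and we confine the $O(1)$ term to an explicit interval. The length of this interval is at most one nat for every $D$ and vanishes as $D\to1$. The constant is found exactly for IID codebooks, and for unrestricted codes when $D=(\lambda T)^{-\alpha}$ with $\alpha>1$. For worst-case patterns and random codes, the redundancy is bounded. Finally, when a random part of the pattern is revealed to the reconstructor alone, we give a three-term expansion in which the redundancy has order $\sqrt{T\ln T}$.
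\end{abstract}

\section{Introduction}

Suppose that finitely many points of $[0,T]$ are to be summarized by a message, from which a reconstructor builds a set that is sure to contain them. The more messages are available, the smaller this set can be. Lapidoth, Mal\"ar, and Wang \cite{lmw11,lmw15} introduced this problem. They proved that, for a Poisson process of intensity $\lambda$ and expected measure $DT$, the least number $M^*$ of messages satisfies
\[
\ln M^*=\lambda T\ln(1/D)+o(T).
\]
Our subject is the \emph{redundancy}, that is, the $o(T)$ term.

We shall prove that, for every $D\in(0,1)$ and with $L=\ln(1/D)$,
\[
\ln M^*=\lambda TL+\tfrac12\ln(2\pi e\lambda T)+\tfrac12L^2-L+c^*,
\]
where $c^*$ lies asymptotically between two explicit constants that differ by at most one. The difference tends to zero as $D\to1$. The upper constant is exactly what IID codebooks achieve, and the lower one is attained by finite-geometry codes when $D$ decreases quickly enough with $T$. For fixed $D$ and unrestricted codes we do not determine the limit of $c^*$, nor do we show that it exists.

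Earlier work on this distortion concerns the leading term. Mazumdar and Wang \cite{mw12} treated arbitrary patterns with fixed codebooks, Shen, Moser, and Pfister \cite{smp22} explained the converse by comparing volumes, and Shende and Wagner \cite{sw22} placed the result in a wider family of distortions. For discrete-time memoryless sources, logarithmic redundancy terms were found by Zhang, Yang, and Wei \cite{zyw97}. Recent results include those of Tan \cite{tan26}, for finite alphabets under an excess-distortion constraint, and of Fan \cite{fan26}, for variable-length codes. These assume a finite-valued distortion and leave the constant term open. Nor can such results be transferred by slotting time, since the logarithm of the number of slots diverges as the slots shrink.

We also show that the logarithm comes from the fluctuation of the number of points. For any point process it can be replaced, in the upper bound, by $\frac12\ln(1+v)$, where $v=O(T)$ is the variance of that number. For adversarial patterns of known size, random codes have asymptotic redundancy at most one nat.

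Lastly, we revisit the Wyner-Ziv \cite{wz76} setting of \cite{lmw11}, where each point is revealed to the reconstructor with probability $p$. To first order, the encoder loses nothing by not knowing which points are revealed \cite{lmw11}. We show that it loses $(L+o(1))\sqrt{p(1-p)\lambda T\ln T}$ nats, and we find the next term as well. For finite alphabets and a fixed excess-distortion probability, the second-order Wyner-Ziv term was recently obtained by Zhou \cite{zhou26}; there it is on the scale of the square root of the blocklength.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:poisson} treats the Poisson process, Section~\ref{sec:general} other processes and worst-case patterns, and Section~\ref{sec:wz} side-information. Two calculations are left to the Appendix.

\section{Notation}\label{sec:notation}

We rescale $[0,T]$ to $[0,1]$, write $\mu$ for Lebesgue measure, and set
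\[
m=\lambda T,\qquad L=\ln(1/D),\qquad \delta=1-D,\qquad 0<D<1.
\]
Limits are taken as $m\to\infty$, with $D$ fixed unless we say otherwise. We write $H_z=1+\frac12+\dots+\frac1z$ (with $H_0=0$), $\gamma$ for Euler's constant, $t^+=\max\{t,0\}$, and $\E[X;\mathcal E]$ for the expectation of $X$ times the indicator of $\mathcal E$. The variables $U_1,U_2,\dots$ are independent and identically distributed (IID), uniform on $[0,1]$. All sets and maps are assumed measurable.

\section{Covering a Poisson Process to Within One Nat}\label{sec:poisson}

The Poisson process is $\{U_1,\dots,U_N\}$, where $N$ is independent of the $U_i$ and has the Poisson law $P_N$ of mean $m$. A \emph{code of size $M$} consists of sets $A_1,\dots,A_M\subseteq[0,1]$ and an encoder that maps each pattern to an index $j$. As in \cite{lmw11}, the distortion is $\mu(A_j)$ if $A_j$ contains the pattern, and is infinite otherwise. Let $M^*$ be the least size of a code with expected distortion at most $D$. Define $c(M)$ by
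\begin{equation}\label{eq:c}
\ln M=mL+\tfrac12\ln(2\pi em)+\tfrac12L^2-L+c(M).
\end{equation}

Let $f(u)=\exp(u-e^u)$ be the density of the logarithm of a unit exponential variable. Its mean is $-\gamma$ and its differential entropy is $1+\gamma$. Its reduction modulo $L$ has density $\theta(u)=\sum_{i\in\mathbb Z}f(u+iL)$. Put
\begin{align*}
c_+(D)&=-\gamma-\int_0^L\theta(u)\ln\theta(u)\,du,\\
c_-(D)&=\max_{z\in\{1,2,\dots\}}\Bigl\{\ln\frac{z\delta}{D}-\frac L\delta H_z\Bigr\}.
\end{align*}

\begin{thm}\label{thm:poisson}
For every $D\in(0,1)$,
\begin{equation}\label{eq:main}
c_-(D)\le\liminf c(M^*)\le\limsup c(M^*)\le c_+(D).
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
c_+(D)-c_-(D)\le1,\qquad\text{and}\qquad c_+(D)-c_-(D)=O\bigl(\delta\ln(1/\delta)\bigr)\ \text{ as }D\to1.
\end{equation}
\end{thm}

For example, the gap is below $0.45$ at $D=0.5$ and below $0.16$ at $D=0.9$.

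In two situations we obtain the constant exactly. An \emph{IID code} of size $M$ consists of $[0,1]$ and $M-1$ sets drawn independently from a common, arbitrary distribution. Its distortion is averaged over this draw as well as over the pattern.

\begin{thm}\label{thm:exact}
(a) For fixed $D$, the least size $M_{\rm IID}$ of an IID code with expected distortion at most $D$ satisfies $c(M_{\rm IID})\to c_+(D)$.

(b) If $D=m^{-\alpha}$ for a fixed $\alpha>1$, then $c(M^*)\to0$.
\end{thm}

The proofs measure the size of a set on a special scale. Let $g$ be the Gaussian density with mean $m$ and variance $m$. Given $M$, define
\begin{equation}\label{eq:a}
a(x)=\bigl(Mg(x)\bigr)^{-1/x}.
\end{equation}
Informally, $a(n)$ is the measure attained if a fraction $g(n)$ of the messages covers the $n$-point patterns without overlap. Put
\[
w=m^{3/5},\qquad \eta=m^{-1/3},\qquad \cW=[m-2w,m+2w],\qquad \cN=\mathbb Z\cap[m-w,m+w].
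\]

\begin{lem}\label{lem:scale}
Let $D$ be fixed or equal to $m^{-\alpha}$, and let $c=c(M)$ stay bounded. For large $m$, uniformly in $x\in\cW$ and $n\in\cN$,
\begin{equation}\label{eq:reg}
|\ln a(x)+L|\le\eta,\qquad |(\ln g)'(x)|\le\eta,\qquad a'(x)=(1+o(1))\frac{DL}m,\qquad P_N(n)=(1+o(1))g(n).
\end{equation}
Furthermore, $\Pr[N\notin\cN]=o(D/m)$ and
\begin{equation}\label{eq:mean}
\E[a(N);N\in\cN]=D-\frac Dm\bigl(c+o(1)\bigr).
\end{equation}
\end{lem}
\begin{IEEEproof}
The computation is in the Appendix.
\end{IEEEproof}

The next lemma improves on the union bound. Its proof is the coupon-collector potential argument familiar from drift analysis \cite{djw12}.

\begin{lem}\label{lem:harmonic}
Consider finitely many sets, each of measure at most $b<1$, and let $Z_n$ count those that contain $U_1,\dots,U_n$. For all integers $n_0\ge0$ and $z\ge1$,
\[
\sum_{n\ge n_0}\Pr[Z_n\ge1]\le\frac{H_z-1+\E Z_{n_0}/z}{1-b}.
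\]
\end{lem}
\begin{IEEEproof}
If $Z_n\ge1$, then $H_{Z_n}-H_{Z_{n+1}}\ge(Z_n-Z_{n+1})/Z_n$. Given $U_1,\dots,U_n$, the right-hand side has mean at least $1-b$. Hence $\E H_{Z_n}-\E H_{Z_{n+1}}\ge(1-b)\Pr[Z_n\ge1]$. Sum over $n\ge n_0$ and use $H_i\le H_z+(i-z)/z$, which holds for every integer $i\ge0$.
\end{IEEEproof}

For achievability we use the slotted Bernoulli codewords of \cite{lmw11}, but give each codeword its own density.

\begin{lem}\label{lem:random}
Let $M\ge2$ and $Q\ge1$ be integers, and let $\nu$ be a measure on $(0,1]$ of mass at most $M-1$. There is an IID code of size $M$ whose distortion never exceeds one and whose expected distortion, on every pattern of at most $n$ points, is at most
\begin{equation}\label{eq:random}
\int_0^1\exp\Bigl(-\int_{(0,t]}b^n\,\nu(db)\Bigr)dt+\frac nQ .
\end{equation}
\end{lem}
\begin{IEEEproof}
Cut $[0,1]$ into $Q$ equal slots. For each of the $M-1$ random sets, draw a label $b$ from $\nu/(M-1)$, placing any missing mass at $1$, and include each slot independently with probability $b$. Give $[0,1]$ the label $1$. The encoder chooses the first covering set of least label.

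A set with label $b$ covers the pattern with probability at least $b^n$. The chosen label therefore exceeds $t$ with probability at most the integrand in \eqref{eq:random}. The choice depends only on the labels and on the occupied slots. Thus the expected measure of the chosen set exceeds its expected label by at most $n/Q$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:poisson}]
We prove \eqref{eq:main} here and \eqref{eq:gap} in the Appendix.

\emph{Converse.} Fix an integer $z\ge1$. The argument also applies when $D=m^{-\alpha}$ and $z=1$, a case needed later. Take any code of size $M$, with $c=c(M)$ bounded. Call $A_j$ \emph{small} if $\mu(A_j)<a(m-2w)$, and \emph{regular} if $\mu(A_j)=a(x_j)$ for some $x_j\in\cW$. The other sets have measure above $a(m+2w)$. The probability that $N\in\cN$ and that some small set covers the pattern is at most
\[
M\,a(m-2w)^{m-w}=\frac{a(m-2w)^w}{g(m-2w)}\le\sqrt{2\pi m}\;e^{-(L-\eta)w+2w^2/m}=o(D/m).
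\]

Let $Y$ be the least value of $x_j-N$ over the regular sets that cover the pattern, with $Y=\infty$ if there is none. Let $R$ be a real number such that $LR$ stays bounded. If $N\in\cN$ and no small set covers, then the distortion is at least $a(N+\min\{Y,R\})$. Since $\min\{Y,R\}=R-(R-Y)^+$, Lemma~\ref{lem:scale} shows that the expected distortion is at least
\begin{equation}\label{eq:lower}
D+\frac Dm\Bigl(LR-(1+o(1))LS-c-o(1)\Bigr),\qquad S=\E[(R-Y)^+;N\in\cN].
\end{equation}

To bound $S$, let $Z_n(x)$ count the regular sets with $x_j\le x$ that contain $U_1,\dots,U_n$. Then
\begin{equation}\label{eq:S}
S=\int_{\cW}\ \sum_{n\in\cN,\ n>x-R}P_N(n)\Pr[Z_n(x)\ge1]\,dx .
\end{equation}
Let $n_0=n_0(x)=\lfloor x-R\rfloor+1$. By \eqref{eq:reg}, $P_N(n)\le(1+o(1))g(x)e^{\eta|n-x|}$. For $n_0\le n\le n_0+m^{1/4}$ the exponential factor is $1+o(1)$, and we apply Lemma~\ref{lem:harmonic} with $b=De^\eta$. For larger $n$ we use $\Pr[Z_n(x)\ge1]\le(De^\eta)^{n-n_0}\E Z_{n_0}(x)$, so these terms total $o(1)\,g(x)\E Z_{n_0}(x)$. Therefore
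\begin{equation}\label{eq:S2}
S\le\frac{1+o(1)}\delta\Bigl(H_z-1+\frac1z\int_{\cW}g(x)\,\E Z_{n_0(x)}(x)\,dx\Bigr).
\end{equation}

Now $\E Z_n(x)=\sum_{j:\,x_j\le x}a(x_j)^n$, and \eqref{eq:a} and \eqref{eq:reg} give
\begin{equation}\label{eq:key}
g(x)\,a(x_j)^n=\frac{g(x)}{Mg(x_j)}\,a(x_j)^{n-x_j}\le\frac1M\,D^{n-x_j}\,e^{\eta|x-x_j|+\eta|n-x_j|}.
\end{equation}
Fix $j$ and put $t=n_0(x_j)+R-x_j\in(0,1]$. The function $n_0(x)-x_j$ equals $t-R$ on $[x_j,x_j+t)$ and grows by one on each later unit interval. Summing a geometric series, we see that $A_j$ contributes to the integral in \eqref{eq:S2} at most
\[
\frac{1+o(1)}M\,D^{t-R}\Bigl(t+\frac D\delta\Bigr)\le\frac{1+o(1)}{ML}\,e^{LR+LD/\delta-1},
\]
uniformly in $j$. The last step is $ue^{-u}\le e^{-1}$ with $u=L(t+D/\delta)$.

Choose $LR=1+\ln(z\delta)-LD/\delta$. Summing over $j$ gives $LS\le L(H_z-1)/\delta+1+o(1)$. By \eqref{eq:lower}, the expected distortion is at least
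\begin{equation}\label{eq:conv}
D+\frac Dm\Bigl(\ln\frac{z\delta}D-\frac L\delta H_z-c-o(1)\Bigr).
\end{equation}
For the best $z$, this exceeds $D$ whenever $c(M)$ converges to a number below $c_-(D)$ and $m$ is large. The lower bound follows.

\emph{Achievability.} We spread the set sizes according to $g$, with a periodic modulation. Define
\[
\phi(u)=\frac{u-\ln\theta(u)}L .
\]
Then $\phi(u+L)=\phi(u)+1$, and $\phi$ is strictly increasing because
\begin{equation}\label{eq:phi}
e^{-L\phi(u)}=e^{-u}\theta(u)=\sum_{i\in\mathbb Z}D^i\exp(-e^{u-iL}).
\end{equation}
Let $\omega$ be the image under $\phi$ of the measure $\theta(u)\,du$ on $\mathbb R$. It has no atoms, has period one, and gives mass one to each unit interval. Put $\Lambda(y)=\int_{-\infty}^ye^{Lt}\omega(dt)$. A change of variable gives $\Lambda(\phi(u))=e^u$. Thus, if $V$ has density $f$, the variable $Y^*=\phi(V)$ satisfies
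\begin{equation}\label{eq:Ystar}
\Pr[Y^*>y]=e^{-\Lambda(y)},\qquad L\,\E Y^*=\E V-\E\ln\theta(V)=c_+(D).
\end{equation}

Let $c=c(M)$ be bounded. Let $\nu$ be the image under $a$ of the measure $\zeta Mg(x)\,\omega(dx)$ on $\cW$, where $\zeta$ makes the mass equal to $M-1$. Since $g$ varies by a factor of at most $e^\eta$ over each unit interval of $\cW$, we have $\zeta\to1$. For $n\in\cN$ and $n+y\in\cW$, periodicity and \eqref{eq:a} give
\[
\Lambda_n(y):=\int_{(0,a(n+y)]}b^n\,\nu(db)=\zeta\int_{m-2w-n}^{y}a(n+t)^{-t}\,\omega(dt).
\]
By \eqref{eq:reg}, $\Lambda_n(y)\to\Lambda(y)$ for each $y$, uniformly in $n\in\cN$. Also $\Lambda_n(y)=O(e^{Ly/2})$ for $y<0$, and $\Lambda_n(y)\ge\zeta\lfloor y\rfloor$ for $y\ge0$. The integral in \eqref{eq:random} therefore equals
\[
a(n)+\int_{n+y\in\cW}\bigl(e^{-\Lambda_n(y)}-\mathbf 1\{y<0\}\bigr)a'(n+y)\,dy+O(e^{-w/2})
=a(n)+\frac{DL}m\bigl(\E Y^*+o(1)\bigr),
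\]
by dominated convergence. Take $Q=\lceil m^3\rceil$ and average over $N$ using \eqref{eq:mean}. The expected distortion is at most
\begin{equation}\label{eq:ach}
D+\frac Dm\bigl(c_+(D)-c+o(1)\bigr).
\end{equation}
This is below $D$ for large $m$ whenever $c(M)$ converges to a number above $c_+(D)$. Some realization of the code does at least as well as the average.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
(a) The upper bound is \eqref{eq:ach}. For the lower bound, fix $R$ and average \eqref{eq:lower} and \eqref{eq:S} over the codebook. Given the points, $Z=Z_n(x)$ is now binomial with $M-1$ trials. Jensen's inequality, followed by the concavity of $1-e^{-t}$, gives for any $\Lambda\ge0$
\[
\Pr[Z\ge1]\le1-\Bigl(1-\frac{\E Z}{M-1}\Bigr)^{M-1}\le1-e^{-\E Z}+\frac1{M-1}
\le\bigl(1-e^{-\Lambda}-\Lambda e^{-\Lambda}\bigr)+e^{-\Lambda}\E Z+\frac1{M-1}.
\]
Insert this in \eqref{eq:S} with $\Lambda=\Lambda(x-n)$. The first term is nonnegative and contributes at most
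\[
\E(R-Y^*)^+-\int_{-\infty}^R\Lambda(y)e^{-\Lambda(y)}dy.
\]
The third contributes $o(1)$. For the second, bound $g(n)a(x_j)^n$ by \eqref{eq:key}. Since $n>x-R\ge x_j-R$, dropping the factor $e^{2\eta|n-x_j|}$ costs only $o(1)$. This term thus contributes at most
\[
\sup_\xi\int_\xi^\infty\sum_{n\in\mathbb Z}D^{n-\xi}e^{-\Lambda(x-n)}dx+o(1)=\frac1L+o(1),
\]
because \eqref{eq:phi} says that $\sum_nD^ne^{-\Lambda(x-n)}=e^{-Lx}$. On the other hand,
\[
\int_{\mathbb R}\Lambda(y)e^{-\Lambda(y)}dy=\int_{\mathbb R}f\phi'\,du=\frac1L\int_0^L(\theta-\theta')\,du=\frac1L .
\]
Hence
\[
R-S\ge\E\min\{Y^*,R\}-\int_R^\infty\Lambda(y)e^{-\Lambda(y)}dy-o(1).
\]
For large $R$ this is arbitrarily close to $\E Y^*$. Now \eqref{eq:lower} and \eqref{eq:Ystar} give the claim.

(b) With $z=1$, the constant in \eqref{eq:conv} is $\ln\delta-LD/\delta\to0$. So $\liminf c(M^*)\ge0$.

For the upper bound we use the classical coverings by hyperplanes; see, e.g., \cite{gkp95}. Let $q$ be a prime power, and label equal slots of $[0,1]$ by the points of the $n$-dimensional projective space over $\mathbb F_q$. Any $n$ points lie in a hyperplane, each hyperplane has measure below $1/q$, and there are fewer than $q^n/(1-1/q)$ hyperplanes. For a general integer $q\ge2$, take the product of these constructions over the prime-power factors of $q$. This covers all $n$-point patterns with sets of measure at most $1/q$, and the number of sets is at most
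\[
q^n\prod_{r\mid q}(1-1/r)^{-1}\le q^n\exp\Bigl(2\sum_{r\mid q}\frac1r\Bigr),
\]
where $r$ ranges over primes.

Fix $\epsilon>0$. We claim that, for large $x$, some integer $q\in[x-O(\ln x),x]$ has $\sum_{r\mid q}1/r\le\epsilon$. Let $i=\lceil4/\epsilon\rceil$ and $h=\lceil(2/\epsilon)\log_2x\rceil$, and consider the $h$ largest integers up to $x$ that are congruent to $1$ modulo $i!$. No prime $r\le i$ divides any of them. A prime $r\in(i,h]$ divides at most $2h/r$ of them, so such primes contribute on average at most $\sum_{r>i}2/r^2\le\epsilon/2$. Primes above $h$ contribute at most $(\log_2x)/h\le\epsilon/2$. This proves the claim.

Choose $M$ with $c(M)\to\epsilon$. For each $n\in\cN$, apply the claim with $x=1/a(n)\sim m^\alpha$ to obtain $q_n$. Since $\alpha>1$, we have $1/q_n=a(n)(1+o(1/m))$. Take the union of the corresponding coverings and add $[0,1]$. By \eqref{eq:mean}, the expected distortion is below $D$ for large $m$. The size is at most
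\[
1+e^{2\epsilon}\sum_{n\in\cN}a(n)^{-n}=1+e^{2\epsilon}M\sum_{n\in\cN}g(n)=(1+o(1))e^{2\epsilon}M .
\]
Thus $\limsup c(M^*)\le3\epsilon$, and $\epsilon$ is arbitrary.
\end{IEEEproof}

\section{Covering Other Processes and Worst-Case Patterns}\label{sec:general}

Lemma~\ref{lem:random} depends on a pattern only through its size. The upper bound of Theorem~\ref{thm:poisson} therefore holds for every process with a Poisson number of points, however the points are placed. For other laws of the count we have the following refinement of \cite[Theorem~2]{lmw11}, under a variance condition.

\begin{thm}\label{thm:general}
For every $D\in(0,1)$ and $\kappa>0$ there is a constant $C$ such that the following holds for all large $m$. Any point process whose number of points has mean $m$ and variance $v\le\kappa m$ has a code with expected distortion at most $D$ and
\[
\ln M\le mL+\tfrac12\ln(1+v)+C .
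\]
\end{thm}

We deduce this from a non-asymptotic form of \cite[Theorem~3]{lmw11}. Let $M_{\rm adv}(n,D)$ be the least size of a random code whose expected distortion is at most $D$ on every pattern of at most $n$ points.

\begin{thm}\label{thm:adv}
For every integer $n\ge1$ and every $D\in(0,1)$,
\[
D^{-n}\le M_{\rm adv}(n,D)\le(1+1/n)^{n+1}D^{-n}+2 .
\]
\end{thm}
\begin{IEEEproof}
The lower bound is the volume argument (cf.\ \cite{mw12,smp22}). Apply a deterministic code of size $M$ to $\{U_1,\dots,U_n\}$ and let $J$ be the message. If the expected distortion is finite, then $\Pr[J=j]\le\mu(A_j)^n$, so
\[
\ln M\ge H(J)\ge-n\,\E\ln\mu(A_J)\ge-n\ln\E\mu(A_J).
\]
Every deterministic code, and hence every random code, thus has expected distortion at least $M^{-1/n}$ on this input.

For the upper bound, put $b_0=Dn/(n+1)$ and apply Lemma~\ref{lem:random} with $\nu(db)=(n+1)b^{-n-1}db$ on $[b_0,1]$. The mass of $\nu$ is less than $(1+1/n)b_0^{-n}=(1+1/n)^{n+1}D^{-n}$. The integral in \eqref{eq:random} is
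\[
b_0+\int_{b_0}^1(b_0/t)^{n+1}dt<b_0(1+1/n)=D .
\]
It remains to take $Q$ large.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
Let $N$ be the number of points. Put $s=\sqrt{1+v}$ and $E_n=mL+B-|n-m|/s$, where the constant $B$ is chosen below. For each $n\ge1$ with $E_n>0$, Theorem~\ref{thm:adv} gives a random code for $n$ points with distortion $e^{-E_n/n}$ and size at most $6e^{E_n}$. Use the empty set when $N=0$, and $[0,1]$ in all remaining cases. Since $\sum_ne^{-|n-m|/s}\le4s$, the total size is at most $24se^{mL+B}+2$.

Put $t=(N-m)/m$ and $h=(B-|N-m|/s)/m$. Given $N\ge1$, the expected distortion is at most $\min\{1,e^{-(L+h)/(1+t)}\}$. This function is bounded, and it is smooth near $(t,h)=(0,0)$. So there is a constant $C_D$ such that, for every value of $N$, the conditional expected distortion is at most $D+DLt-Dh+C_D(t^2+h^2)$. The mean of this bound is at most
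\[
D-\frac{D(B-1)}m+C_D\Bigl(\frac\kappa m+\frac{2(B^2+1)}{m^2}\Bigr).
\]
For $B=2+C_D\kappa/D$ and large $m$ this is below $D$. Now fix a realization of the code that is no worse than the average.
\end{IEEEproof}

\section{Some Points Are Revealed to the Reconstructor Only}\label{sec:wz}

We return to the Poisson process. Each point is now revealed to the reconstructor independently with probability $p\in(0,1)$. The encoder sees the whole pattern but not the revealed subset. Let $M_{\rm WZ}$ be the least number of messages that allows expected distortion at most $D$. Put
\[
k=(1-p)m,\qquad v=p(1-p)m,\qquad \Delta=\sqrt{v\ln\frac{k^2}{2\pi v}},\qquad \beta=\sqrt{\frac v{\ln m}} .
\]

\begin{thm}\label{thm:wz}
For all $D,p\in(0,1)$,
\[
\ln M_{\rm WZ}=kL+\Delta L+\bigl(L+\tfrac12L^2+o(1)\bigr)\beta .
\]
In particular, $\ln M_{\rm WZ}-kL\sim L\sqrt{p(1-p)\lambda T\ln T}$.
\end{thm}

By contrast, an encoder that knows the revealed subset can apply Theorem~\ref{thm:poisson} to the hidden points, and needs only $kL+\frac12\ln m+O(1)$ nats.

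The loss arises because the encoder does not know the number $K$ of hidden points. We treat the values of $K$ as a chain of decoders with degraded side-information and serve them with a layered code. This viewpoint is due to Heegard and Berger \cite{hb85}; it was used for expected distortion in \cite{ntgs12}.

\begin{IEEEproof}
Let $\cN'$ be the set of integers $n$ with $|n-m|\le\sqrt m\ln m$, so that $\Pr[N\notin\cN']=O(m^{-2})$. All estimates below are uniform in $n\in\cN'$. For such $n$, write
\[
k_n=(1-p)n,\qquad P_j=\Pr[K=j\mid N=n],\qquad t_j=(j-k_n-\Delta)/\beta .
\]
Note that $\Delta\beta/v\to1$ and $\beta^2/v\to0$. Stirling's formula therefore gives, uniformly for bounded $t_j$,
\begin{equation}\label{eq:local}
kP_j=(1+o(1))\frac k{\sqrt{2\pi v}}\,e^{-(\Delta+\beta t_j)^2/(2v)}=(1+o(1))e^{-t_j}.
\end{equation}
The binomial law is log-concave, so \eqref{eq:local} also gives $kP_j\le2e^{-t_j/2}$ for all $t_j\ge0$ when $m$ is large.

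For bounded $c$, put
\[
\ell_n=\frac{(k+\Delta)L+c\beta}{k_n+\Delta}=L+o(1).
\]
The variable $(k_N-k)/(k+\Delta)$ has mean zero and variance $O(1/m)=o(\beta/k)$. Expanding to second order in this variable gives
\begin{equation}\label{eq:ell}
\E[e^{-\ell_N};N\in\cN']=D\Bigl(1-(c+o(1))\frac\beta k\Bigr).
\end{equation}

\emph{Converse.} Let $C=L+L^2/2$, and suppose that $\ln M=(k+\Delta)L+(C+c)\beta$, where $c$ converges to a negative number. Take a code of size $M$ with finite expected distortion. Condition on $N=n\in\cN'$, let $J$ be the message, and let $d_n$ be the conditional expected distortion. For $1\le j\le n$, define
\[
s_j=I(U_j;J\mid U_{j+1},\dots,U_n)=I(U_j;J,U_{j+1},\dots,U_n).
\]
By the chain rule, $\sum_js_j\le\ln M$. Dropping $U_{j+1}$ from the second expression and using the symmetry of $J$ in the points gives $s_j\ge s_{j+1}$.

Given $K=j$, we may by symmetry take the revealed points to be $U_{j+1},\dots,U_n$. The reconstructor's set $A$ is a function of these points and of $J$, and it contains $U_j$ almost surely. A law concentrated on $A$ has relative entropy at least $-\ln\mu(A)$ with respect to $\mu$. Hence $s_j\ge-\E\ln\mu(A)\ge-\ln\E\mu(A)$, and
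\begin{equation}\label{eq:dn}
d_n\ge\sum_{j=1}^nP_je^{-s_j}.
\end{equation}

Let $F(i)=P_1+\dots+P_i$, let $j_0$ maximize $F(i)/i$, and let $\rho$ be the maximum. By the law of large numbers, $\rho\sim1/k$ and $j_0\sim k$. Maximality gives $P_{j_0+1}\le\rho\le P_{j_0}$. By unimodality, $P_j$ is nonincreasing for $j\ge j_0$, and \eqref{eq:local} then forces $t_{j_0}\to0$. Writing $\ell=\ell_n$, we obtain
\begin{equation}\label{eq:budget}
j_0\ell-\ln M=-(C+o(1))\beta .
\end{equation}
Summation by parts gives
\[
\sum_{j=1}^{j_0}(P_j-\rho)(s_j-\ell)=\sum_{i=1}^{j_0-1}\bigl(F(i)-\rho i\bigr)(s_i-s_{i+1})\le0 .
\]
Together with $e^x-1\ge x$, this yields
\[
\sum_{j=1}^{j_0}P_j(e^{\ell-s_j}-1)\ge\rho\sum_{j=1}^{j_0}(\ell-s_j)\ge\rho\Bigl(j_0\ell-\ln M+\sum_{j>j_0}s_j\Bigr).
\]
By \eqref{eq:dn}, therefore,
\begin{equation}\label{eq:psi}
\frac{e^\ell d_n-1+P_0}\rho\ge j_0\ell-\ln M+\sum_{j>j_0}\psi_\ell(P_j/\rho),\qquad
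\psi_\ell(x)=\min_{s\ge0}\bigl\{s+x(e^{\ell-s}-1)\bigr\}.
\end{equation}

Explicitly, $\psi_\ell(x)=x(e^\ell-1)$ for $0\le x\le e^{-\ell}$, and $\psi_\ell(x)=\ell+\ln x+1-x$ for $e^{-\ell}\le x\le1$. In particular, every term of the sum in \eqref{eq:psi} is nonnegative. By \eqref{eq:local}, the terms with $t_j$ in any fixed bounded range form a Riemann sum of mesh $1/\beta$. The whole sum is thus at least $(C-o(1))\beta$, because
\[
\int_0^\infty\psi_L(e^{-t})\,dt=\int_0^L(L-t+1-e^{-t})\,dt+(1-D)=C .
\]
Since $P_0$ is exponentially small, \eqref{eq:budget} and \eqref{eq:psi} give $d_n\ge e^{-\ell_n}(1-o(\beta/k))$. By \eqref{eq:ell}, the expected distortion exceeds $D$ for large $m$.

\emph{Achievability.} Fix $c>L$ and an integer $r\ge1$, and cut $[0,1]$ into $\lceil m^4\rceil$ equal slots. For each $n\in\cN'$ we build $r$ independent layers. Put $s=\ell_n/r$ and
\[
\tau_i=k_n+\Delta+\beta Li/r,\qquad i=1,\dots,r.
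\]
Layer $i$ has $\lceil me^{ns}\rceil$ random sets, each containing each slot independently with probability $e^{-s}$. These sets are placed independently and uniformly in $\lceil m^3e^{\tau_is}\rceil$ bins.

The encoder sends $n$ and, for each layer, the bin of the first set that covers the pattern. In each layer, the reconstructor forms the union of the sets in the indicated bin that contain all the revealed points. It outputs the intersection of these $r$ unions, which always covers the pattern. If $N\notin\cN'$, if two points share a slot, or if some layer has no covering set, the encoder instead sends one extra message, and the output is $[0,1]$. This has probability $O(m^{-2})$.

Fix a pattern of $n$ points in distinct slots, of which $j$ are hidden. If $j\le\tau_i$, the expected number of sets other than the encoder's choice that enter the union in layer $i$ is at most
\[
\frac{\lceil me^{ns}\rceil e^{-(n-j)s}}{m^3e^{\tau_is}}\le\frac2{m^2}.
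\]
The number of layers with $j\le\tau_i$ is at least $r(1-\min\{t_j^+,L\}/L)$. On the unoccupied slots, the encoder's chosen sets are independent and each has density $e^{-s}$. So the conditional expected distortion satisfies
\[
d_n\le\sum_jP_j\exp\Bigl(-\ell_n+\frac{\ell_n}L\min\{t_j^+,L\}\Bigr)+O(m^{-2})
=e^{-\ell_n}\Bigl(1+(L+o(1))\frac\beta k\Bigr).
\]
The equality uses \eqref{eq:local}, the tail bound that follows it, and $\int_0^\infty e^{-t}(e^{\min\{t,L\}}-1)\,dt=L$. Since $c>L$, \eqref{eq:ell} shows that the expected distortion is below $D$ for large $m$. The same then holds for some realization of the code. Its size satisfies
\[
\ln M\le\max_{n\in\cN'}\sum_{i=1}^r\tau_is+O(\ln m)=(k+\Delta)L+\Bigl(c+\frac{r+1}{2r}L^2+o(1)\Bigr)\beta .
\]
Letting $c\downarrow L$ and $r\to\infty$ completes the proof.
\end{IEEEproof}

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:scale}]
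In both regimes $L$ is bounded away from zero and is $O(\ln m)$. Put $\sigma(x)=-\ln a(x)$, $\xi=(x-m)/\sqrt m$, and $B=\frac12+\frac12L^2-L+c$. By \eqref{eq:c} and \eqref{eq:a},
\[
\sigma(x)=\frac{mL+B-\xi^2/2}{m+\xi\sqrt m}.
\]
On $\cW$ we have $|\xi|\le2m^{1/10}$. Hence $\sigma(x)=L+O(Lm^{-2/5})$ and $|(\ln g)'(x)|\le2m^{-2/5}$. Also
\[
\sigma'(x)=\frac{(\ln g)'(x)-\sigma(x)}x=-(1+o(1))\frac Lm.
\]
This proves the first three claims of \eqref{eq:reg}. The fourth follows from Stirling's formula, since $w=o(m^{2/3})$. Chernoff's bound gives $\Pr[N\notin\cN]\le2\exp(-m^{1/5}/3)$.

Expanding the quotient and then the exponential gives, uniformly on $\cW$,
\[
\frac{a(x)}D=1+\frac{L\xi}{\sqrt m}-\frac{B-\frac12\xi^2+L\xi^2-\frac12L^2\xi^2}m+O\Bigl(\frac{L^3(1+|\xi|^3)}{m^{3/2}}\Bigr).
\]
At $x=N$, the variable $\xi$ has mean zero, variance one, and bounded fourth moment. By the Cauchy-Schwarz inequality, restricting to $N\in\cN$ changes its first two moments by less than any power of $1/m$. Taking expectations gives \eqref{eq:mean}, because $B-\frac12+L-\frac12L^2=c$.
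\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:gap}]
For $u\in[0,L)$, let $q^{(u)}$ be the law on $\mathbb Z$ with $q_i=f(u-iL)/\theta(u)$. Splitting the differential entropy $1+\gamma$ of $f$ according to the residue modulo $L$ gives
\[
c_+(D)=1-\int_0^L\theta(u)H(q^{(u)})\,du .
\]
The form of $f$ implies $q_i\ge Dq_{i-1}$. Thus $(q_i-Dq_{i-1})/\delta$ is a probability law, and $q^{(u)}$ is its convolution with the geometric law $(\delta D^i)_{i\ge0}$. So $H(q^{(u)})$ is at least the entropy of that geometric law, which is $-\ln\delta+LD/\delta$. Taking $z=1$ in the definition of $c_-$, we get
\[
c_+(D)\le1+\ln\delta-LD/\delta\le1+c_-(D).
\]

Now let $\delta\to0$, so that $L/\delta=1+O(\delta)$. The uniform density maximizes entropy on $[0,L)$, so
\[
c_+(D)\le\ln L-\gamma=\ln\delta-\gamma+O(\delta).
\]
For $z=\lceil1/\delta\rceil$ we have $H_z=\ln z+\gamma+O(\delta)$, which gives $c_-(D)\ge\ln\delta-\gamma-O(\delta\ln(1/\delta))$.
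\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{lmw11}
A.~Lapidoth, A.~Mal\"ar, and L.~Wang, ``Covering point patterns,'' arXiv:1102.3080, 2011.

\bibitem{lmw15}
A.~Lapidoth, A.~Mal\"ar, and L.~Wang, ``Covering point patterns,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, 2015.

\bibitem{mw12}
A.~Mazumdar and L.~Wang, ``Covering arbitrary point patterns,'' in \emph{Proc. 50th Allerton Conf. Comm., Contr. and Comp.}, 2012.

\bibitem{smp22}
H.-A.~Shen, S.~M.~Moser, and J.-P.~Pfister, ``Rate-distortion problems of the Poisson process based on a group-theoretic approach,'' arXiv:2202.13684, 2022.

\bibitem{sw22}
N.~V.~Shende and A.~B.~Wagner, ``Functional covering of point processes,'' arXiv:2204.09188, 2022.

\bibitem{zyw97}
Z.~Zhang, E.-h.~Yang, and V.~K.~Wei, ``The redundancy of source coding with a fidelity criterion---Part one: Known statistics,'' \emph{IEEE Trans. Inform. Theory}, vol.~43, no.~1, pp.~71--91, 1997.

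\bibitem{tan26}
V.~Y.~F.~Tan, ``Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources,'' arXiv:2611.13573, 2026.

\bibitem{fan26}
Y.~Fan, ``Exact redundancy under average and almost-sure distortion constraints,'' arXiv:2611.19729, 2026.

\bibitem{wz76}
A.~D.~Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inform. Theory}, vol.~22, no.~1, pp.~1--10, 1976.

\bibitem{zhou26}
L.~Zhou, ``Exact second-order asymptotics for the discrete Wyner--Ziv problem,'' arXiv:2610.11998, 2026.

\bibitem{djw12}
B.~Doerr, D.~Johannsen, and C.~Winzen, ``Multiplicative drift analysis,'' \emph{Algorithmica}, vol.~64, pp.~673--697, 2012.

\bibitem{gkp95}
D.~M.~Gordon, G.~Kuperberg, and O.~Patashnik, ``New constructions for covering designs,'' \emph{J. Combin. Designs}, vol.~3, pp.~269--284, 1995.

\bibitem{hb85}
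C.~Heegard and T.~Berger, ``Rate distortion when side information may be absent,'' \emph{IEEE Trans. Inform. Theory}, vol.~31, no.~6, pp.~727--734, 1985.

\bibitem{ntgs12}
C.~T.~K.~Ng, C.~Tian, A.~J.~Goldsmith, and S.~Shamai, ``Minimum expected distortion in Gaussian source coding with fading side information,'' \emph{IEEE Trans. Inform. Theory}, vol.~58, 2012.

\end{thebibliography}

\end{document}
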